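\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{Welschinger invariants of arbitrary genus\\ for real del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider real del Pezzo surfaces whose real part is disconnected and has a component homeomorphic to $\R P^2$. For every $g$, we define a signed count of real curves of genus $g$ in a given divisor class, and prove that it is independent of the point constraints and invariant under deformation. We express infinite series of these invariants through genus zero invariants, and deduce that they are positive and logarithmically equivalent to the numbers of complex curves. In particular, a real cubic surface with two components carries many interpolating real curves of every genus. We also obtain relative invariants of every genus for real nodal del Pezzo surfaces.
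\end{abstract}

\noindent{\bf MSC classification:} Primary 14N10, Secondary 14J26, 14P05

\tableofcontents

\section*{Introduction}

Welschinger's signed count of real rational curves through a real configuration of points does not depend on the configuration \cite{W}. On many real del Pezzo surfaces, when all the points are real, this count is positive and has the same logarithmic growth as the number of complex curves \cite{IKS2}. One would like to have such lower bounds in positive genus, but there the signed count already fails to be invariant in the plane \cite{IKS1}.

The closest positive result is due to E.~Shustin \cite{Sh}. He counts curves of genus $g$ whose $g+1$ ovals lie in $g+1$ different real components of a del Pezzo surface, so that no two ovals can merge. This forces $g\le4$. The behavior of such counts under surgery is studied in \cite{Br1,Br2,Di}. Other invariance results in positive genus fix the conformal structure of the curve \cite{So}, put most of the points on a toric boundary and have $g\le 2$ \cite{IS}, keep the points near the tropical limit (see \cite{SS}), or concern targets of odd complex dimension \cite{GZ}. To our knowledge, the literature contains no invariant giving lower bounds of unbounded genus, for arbitrary generic real points, on a fixed del Pezzo surface.

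We construct such invariants. Our starting point is the sign rule of I.~Itenberg, V.~Kharlamov and E.~Shustin \cite{IKS3} for rational curves on a nodal del Pezzo surface. It counts solitary nodes on one side of the real $(-2)$-curve and non-solitary nodes on the other side. We apply it to curves having ovals on both sides, or in two components of a smooth del Pezzo surface. One oval passes through the real point constraints, and the other $g$ ovals are one-sided and lie together in a projective plane.

The resulting count is invariant for every $g$ (Theorems \ref{t1} and \ref{t2}). For infinite series of classes, it is a combination of genus zero invariants with positive coefficients (Theorem \ref{t3}). This gives positivity and logarithmic asymptotics (Theorem \ref{t4}). For example, take a real cubic surface with real part $S^2\sqcup\R P^2$ and fix $g$. Through any $n=4k-1$ generic points of the sphere there pass $n^{n+o(n)}$ real curves of genus $g$ and degree $n+1-g$. On the logarithmic scale, this is as many as there are complex ones (Corollary \ref{c1}).

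The method needs the real point constraints to be separated from the one-sided ovals. It does not settle the problem for plane curves through $3d-1+g$ arbitrary real points; see Section \ref{limits}.

The new feature of the proof is that ovals are allowed to merge. When the constraints cross a wall, two one-sided ovals may join into a contractible loop on a curve of genus $g-1$. Each self-crossing that cuts this loop into two one-sided loops then produces one counted curve, which exists on only one side of the wall. A residue computation identifies that side with a local intersection number of the two lifts of the loop to $S^2$. The total intersection number on $S^2$ is zero, so as many curves appear as disappear. The parity argument excluding other critical points is the one used in \cite{Sh}. The computation uses the Abramovich--Bertram--Vakil degeneration \cite{Va}, whose real versions were developed in \cite{IKS2,BP}; we add a $g$-fold point on the vanishing sphere.

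Section \ref{s1} contains the definitions and statements. Section \ref{s2} describes degenerations of complex curves in codimension one. The theorems are proved in Sections \ref{s3}--\ref{s5}, and Section \ref{s6} gives examples.

\section{Main results}\label{s1}

We write $K$ for the canonical class of the surface under consideration. An \emph{oval} is any connected component of the real part of a smooth real curve. A configuration of points is \emph{generic} if it lies outside a suitable proper algebraic subset.

\subsection{Counting rules}

Let $Y$ be a real del Pezzo surface, and let $F$ and $P\simeq\R P^2$ be two distinct components of $\R Y$. By the classification \cite[Section 17.3]{DIK}, the possibilities for $\R Y$ are
\begin{itemize}
\item $\R P^2\sqcup S^2$ in degree $3$;
\item $\R P^2\sqcup\R P^2$ in degree $2$;
\item $\R P^2\sqcup kS^2$, $1\le k\le4$, and $\R P^2\sqcup(\R P^2\#\R P^2)$ in degree $1$.
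\end{itemize}
In particular, $P$ is determined by $F$.

Fix $g\ge1$, a real divisor class $D$ with $-DK\ge3$, and an integer $m$ such that
\[
0\le 2m<n,\qquad\text{where}\quad n=-DK+g-1 .
\]
Let $\mathcal P_{n,m}(Y,F)\subset Y^n$ be the set of configurations of distinct points consisting of $m$ conjugate pairs and $n-2m$ points of $F$. It is a connected open subset of the real part of $Y^n$, for the real structure that exchanges the members of each pair.

A real map $f:C\to Y$, birational onto its image, is called \emph{admissible} if
\begin{itemize}
\item $C$ is a smooth connected curve of genus $g$, and $f_*C\in|D|$;
\item $C$ has $g+1$ ovals $O_0,\dots,O_g$;
\item $f(O_0)\subset F$, and $f|_{O_1},\dots,f|_{O_g}$ are one-sided (that is, non-contractible) loops in $P$.
\end{itemize}
Let $\nu(f)$ be the sum of the $\delta$-invariants of the singular points of $f(C)$ lying in $F$. If $f$ is an immersion, let $\iota(O_i)\in\Z/2$ be the parity of the number of double points of a generic perturbation of $f|_{O_i}$, and put
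\begin{equation}\label{mu}
\mu(f)=(-1)^{\nu(f)+\iota(O_0)+\dots+\iota(O_g)} .
\end{equation}
Two one-sided loops in $P$ have odd intersection number. So, for a nodal curve, $\mu(f)=(-1)^{\binom g2+s+ns}$, where $s$ counts the solitary nodes in $F$ and $ns$ the non-solitary nodes in $P$. Up to a constant factor, this is the rule of \cite{IKS3}.

For generic $\bw\in\mathcal P_{n,m}(Y,F)$, the admissible maps through $\bw$ are immersions and are finite in number up to isomorphism (Lemma \ref{walls}). Denote the sum of their signs by $W_{g,m}(Y,F,D,\bw)$.

For $g=0$ the component $P$ plays no role. The same formula then defines the known modified Welschinger invariant $W_{0,m}(X,F,D)$ of any real del Pezzo surface $X$ with a chosen component $F$. For $m=0$ it is denoted by $W(X,D,F,[\R X\setminus F])$ in \cite{IKS2}.

\subsection{Invariance statements}

\begin{theorem}\label{t1}
For every $g\ge1$, the number $W_{g,m}(Y,F,D,\bw)$ is the same for all generic $\bw\in\mathcal P_{n,m}(Y,F)$. It is constant in families of real del Pezzo surfaces.
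\end{theorem}

We denote this number by $W_{g,m}(Y,F,D)$. The case $g=1$ belongs to the setting of \cite{Sh}.

As in \cite{IKS3}, a \emph{real uninodal pair} $(\Sigma,E)$ consists of a smooth real rational surface with $K^2>0$ and a real $(-2)$-curve $E$, such that $-K$ is positive on all other irreducible curves. Contracting $E$ gives a node $q=0$, where $q$ is a real quadratic form in three variables. We fix a real smoothing of this surface into del Pezzo surfaces, given near the node by $q=s$. Real classes on $\Sigma$ orthogonal to $E$ define real classes on the smoothed surfaces.

Suppose that $\R E$ divides a component of $\R\Sigma$ into two parts $F^+$ and $F^-$, and that $F^-$ is a M\"obius band. For one sign of $s$, the smoothed surface $Y$ has two components $F$ and $P$ obtained by capping off $F^+$ and $F^-$ with discs. This is the dividing surgery of \cite{IKS3}. For a real class $D$ with $DE=0$ and $-DK\ge3$, define $RW_{g,m}(\Sigma,E,F^+,D,\bw)$ by the rules above, with $\Sigma,F^+,F^-$ in place of $Y,F,P$.

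\begin{theorem}\label{t2}
For every $g\ge1$ and every generic $\bw\in\mathcal P_{n,m}(\Sigma,F^+)$,
\[
RW_{g,m}(\Sigma,E,F^+,D,\bw)=W_{g,m}(Y,F,D).
\]
In particular, the left-hand side is independent of $\bw$.
\end{theorem}

\subsection{Relation to genus zero invariants}\label{rel}

Now let $(\Sigma,E)$ be a real uninodal pair with $K^2\ge2$ and $\R E=\emptyset$, and let $F$ be a component of $\R\Sigma$. Take $q$ positive definite. For small $s<0$ the smoothed surface $X$ is a real deformation of $\Sigma$, and we identify their Picard groups. For small $s>0$ the smoothed surface $Z$ has an additional spherical component $S$.

Blow up $Z$ at a point of $S$, given by a generic real section of the family. We obtain a del Pezzo surface $Y$ with an exceptional curve $L$, and $S$ turns into a component $P\simeq\R P^2$.

\begin{theorem}\label{t3}
Let $g\ge1$, and let $D$ be a real class on $\Sigma$ with $DE=0$ and $-DK_\Sigma\ge g+3$. For $0\le2m<-DK_\Sigma-1$,
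\begin{equation}\label{formula}
W_{g,m}(Y,F,D-gL)=\sum_{j\ge g}\frac{2j}{j+g}\binom{j+g}{2g}\,W_{0,m}(X,F,D-jE).
\end{equation}
\end{theorem}

The genus zero counterpart is \cite[Theorem 1.1]{Br1}. For $g=1$ the coefficient is $j^2$, and (\ref{formula}) is a surgery formula for Shustin's invariants, of the kind considered in \cite{Di,Br2}.

\subsection{Positivity and asymptotics}

Let $N_g(Y,D)$ be the number of irreducible complex curves of genus $g$ in $|D|$ through $-DK+g-1$ generic points.

\begin{theorem}\label{t4}
In the setting of Section \ref{rel}, let $D$ be a real class with $DE=0$ that is nef and big on $X$. If $K_X^2=2$, assume that $D$ is not proportional to $K_X$. Put $c=-DK_X$, and let $e$ be the minimum of $DE'$ over the $(-1)$-curves $E'\subset X$ with $E'E=1$. Then $e>0$, and the following holds.
\begin{enumerate}
\item[(1)] For $1\le g\le c-3$, the number $W_{g,0}(Y,F,D-gL)$ is positive if $g\le e$, and is zero otherwise.
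\item[(2)] Let $g\ge1$ be fixed or, more generally, let $g=o(k)$. Then, as $k\to\infty$,
\[
\log W_{g,0}(Y,F,kD-gL)\ \sim\ \log N_g(Y,kD-gL)\ \sim\ c\,k\log k .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c1}
Let $Y\subset\PP^3$ be any smooth real cubic surface with $\R Y=S^2\sqcup\R P^2$. Let $g\ge1$, and let $n\ge4g-1$ be odd. Then any $n$ generic points of $S^2$ lie on a real irreducible curve in $Y$ of genus $g$ and degree $n+1-g$.

If $n=4k-1$, there are at least $\binom{k+g}{2g}w_k$ such curves, where $w_k$ is the purely real Welschinger invariant of the ellipsoid in bidegree $(k,k)$. For fixed $g$ and $k\to\infty$, the logarithm of this bound is asymptotic to $n\log n$. So is the logarithm of the number of all irreducible complex curves in $Y$ of this genus and degree through the points.
\end{corollary}

\section{Families of curves on del Pezzo surfaces}\label{s2}

\subsection{Auxiliary statements}

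For a non-constant map $f$ from a smooth curve $C$ to a smooth surface, put $N_f=f^*T/df(T_C)$.

\begin{lemma}\label{dim}
On a smooth projective surface, consider an irreducible family $\mathcal F$ of reduced irreducible curves $\Gamma$ of geometric genus $h$, with $c=-\Gamma K\ge1$. Let $f$ be the normalization of a generic member.
\begin{enumerate}
\item[(1)] We have $\dim\mathcal F\le c+h-1$. If $H^1(N_f)\ne0$, then $\dim\mathcal F\le h$.
\item[(2)] Let $\dim\mathcal F=c+h-1$. If $c\ge2$, then $f$ is an immersion, is transversal to any given immersed curve, and misses any given finite set. If $c\ge3$, then moreover its local branches are pairwise transversal, and its image has no singular point on any given curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N'$ be the quotient of $N_f$ by its torsion. Its degree is $c+2h-2-\kappa$, where $\kappa$ is the number of zeros of $df$. By the Arbarello--Cornalba lemma, $\dim\mathcal F\le h^0(N')$; see \cite[Section 2.2]{CH}. If $H^1(N')=H^1(N_f)$ is nonzero, then $h^0(N')\le h$. Otherwise $h^0(N')=c+h-1-\kappa$. This proves (1).

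In (2) we have $\dim\mathcal F>h$, so $H^1(N_f)=0$ and $\kappa=0$. Hence $\mathcal F$ is open in the smooth deformation space of $f$. Sections of $N_f$ take arbitrary values at any $c-1$ distinct points. So evaluation at one moving point is a submersion if $c\ge2$, and evaluation at two distinct moving points is a submersion if $c\ge3$. The assertions follow from Sard's theorem.
\end{proof}

We use the following standard criterion both for smooth surfaces and for their degenerations.

\begin{lemma}\label{reg}
Let $\mathcal X$ be a flat proper family of surfaces over a disc, with smooth total space. Let $f:C\to\mathcal X_0$ be a map from a connected nodal curve which, locally on $C$, is an embedding onto a Cartier divisor. Let $\bp$ be a set of smooth points of $C$ mapped to smooth points of $\mathcal X_0$. Suppose that
\[
A_f=(f^*\omega_{\mathcal X_0})(\bp)
\]
has degree $p_a(C)-1$ and no nonzero sections. Then $(f,\bp)$ has exactly one small deformation through each configuration in a fiber $\mathcal X_t$ close to $f(\bp)$, and this deformation depends analytically on the configuration.
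\end{lemma}

\begin{proof}
The normal bundle is $N=\omega_C\otimes f^*\omega_{\mathcal X_0}^{-1}$. For a prescribed motion of the surface and of the points, the tangent and obstruction spaces are $H^0(N(-\bp))$ and $H^1(N(-\bp))$. Since $N(-\bp)=\omega_C\otimes A_f^{-1}$, both vanish by Serre duality and Riemann--Roch.
\end{proof}

\subsection{Codimension zero and codimension one}

Let $Y$ be a del Pezzo surface, $-DK\ge3$, and $n=-DK+g-1$. Consider the proper evaluation map $\Ev:\overline{\mathcal M}_{g,n}(Y,D)\to Y^n$. Let $\overline{\mathcal V}$ be the closure of the locus of maps that have smooth source and are birational onto their image. Note that $\deg A_f=g-1$.

\begin{lemma}\label{walls}
(1) For generic $\bw$, the set $\Ev^{-1}(\bw)$ is finite. Its elements are immersions of smooth curves, birational onto an image that is smooth at $\bw$, and they satisfy $H^0(A_f)=0$.

(2) If $K^2=1$, assume that $|-K|$ has no cuspidal member. There is a closed subset $B\subset Y^n$ of codimension at least $2$ such that, for $\bw\notin B$, the set $\Ev^{-1}(\bw)\cap\overline{\mathcal V}$ is finite. Each of its elements $(f:C\to Y,\bp)$ is birational onto its image and is of one of the following types.
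\begin{enumerate}
\item[(a)] $C$ is smooth, $H^1(N_f)=0$, and $df$ does not vanish at $\bp$.
\item[(b)] $C$ consists of two smooth components with one common point, $f$ is a local embedding, and $H^0(A_f)=0$.
\item[(c)] $C$ is irreducible with one node. Its normalization is immersed with pairwise transversal branches, and $f(C)$ is smooth at $\bw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the image cycle of a stable map as $\sum_{j=1}^l a_j\Gamma_j$. Let $g_j$ be the geometric genus of $\Gamma_j$, and put $c_j=-\Gamma_jK$. Then $\sum g_j\le g$. By Lemma \ref{dim}, cycles with given numerical data form a family of dimension at most $\sum(c_j+g_j-1)=n-\operatorname{def}$, where
\begin{equation}\label{defect}
\operatorname{def}=\sum_j(a_j-1)c_j+(l-1)+\Big(g-\sum_j g_j\Big).
\end{equation}
The pairs consisting of such a cycle and $n$ points on it form a space of dimension at most $2n-\operatorname{def}$.

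A generic $\bw$ therefore lies only on generic members of $n$-dimensional families with $\operatorname{def}=0$, and consists of generic points on them. The source has no contracted component, since a contracted rational tree would carry two marked points. Also $h^0(N_f)=n$, so $H^0(N_f(-\bp))=0$, which is equivalent to $H^0(A_f)=0$. This proves (1).

For (2), we put into $B$ the diagonals and the images of the non-isolated points of fibers in the spaces of pairs. We may also put into $B$ the images of finitely many loci of dimension at most $2n-2$. This removes all cycles with $\operatorname{def}\ge2$. For $\operatorname{def}=1$, it allows us to assume that the cycle is generic in a family of dimension $n-1$, and that the points are generic on its components.

Let $\operatorname{def}=0$. The curves with $H^1(N_f)\neq0$ form a family of dimension at most $g\le n-2$. Placing a marked point at a zero of $df$ imposes at least two conditions. So we get type (a).

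Let $\operatorname{def}=1$. The case $l=1$, $a_1=2$, $c_1=1$ contradicts $-DK\ge3$. So the cycle is reduced, and either $l=1$, $g_1=g-1$, or $l=2$, $g_1+g_2=g$. By adjunction and the Hodge index theorem, a component with $c_j=1$ is a $(-1)$-curve or an anticanonical curve on a surface of degree $1$. Hence it is immersed. By Lemma \ref{dim}, the other components are immersed too. The same lemma shows that the branches are pairwise transversal when $l=1$, and that the two components are transversal when $l=2$.

Since the marked points have distinct images at smooth points of the cycle, stability leaves only one possibility for a contracted subcurve. It has arithmetic genus one and is attached at one point, with $l=1$. Such a map is not in $\overline{\mathcal V}$. Indeed, take a local function on $Y$ which is a coordinate on the immersed branch at the attaching point. On a nearby smooth source, it would map a subsurface of genus one properly onto a disc with degree one, which is impossible.

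It remains to check that $H^0(A_f)=0$ when $l=2$. Let $z$ be the node. Outside codimension $2$, one component, say $C_1$, carries $c_1+g_1$ marked points, and $C_2$ carries $c_2+g_2-1$. The points are generic, and there are at least $g_j$ of them on $C_j$. So $A_f|_{C_2}$ and $A_f|_{C_1}(-z)$ are generic line bundles of degrees $g_2-1$ and $g_1-1$. Neither has a nonzero section.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

\subsection{Preparation}\label{prep}

Until Section \ref{final}, assume that Lemma \ref{walls}(2) applies to $Y$. The set $\mathcal P_{n,m}(Y,F)\setminus B$ is connected. So it suffices to prove that the count takes one value at all generic $\bw$ near a given point $\bw^0$ of this set.

By properness, each admissible map through $\bw$ is close to one of finitely many real elements $\xi\in\Ev^{-1}(\bw^0)$ that are limits of admissible maps. We call the sum of the signs of the maps close to $\xi$ the \emph{contribution} of $\xi$.

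We need two observations. First, let $U$ be a small ball around a singular point of $f(C)$. For $f$ and for nearby maps with smooth source, the total $\delta$-invariant in $U$ is half the difference between the Euler characteristics of the normalized curve in $U$ and of the Milnor fiber. Non-real singular points come in pairs. Hence $\nu\bmod2$ is locally constant on real maps with smooth source that are birational onto their image. Smoothing a real node of the source of a local embedding changes $\nu\bmod2$ exactly when the node is mapped to $F$.

Second, an oval mapped to $P$ carries no marked point, and the real part of $A_f$ on it is the pull-back of $\det T^*P$. So a nonzero real section of $A_f$ has an odd number of zeros on this oval if the loop is one-sided, and an even number otherwise. Zeros are counted with multiplicity.

\subsection{Curves with smooth source}

\begin{lemma}\label{la}
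The contribution of an element $\xi$ of type (a) is constant.
\end{lemma}

\begin{proof}
Near $\xi$ the moduli space is smooth of dimension $2n$. Its real part is a ball $\mathcal U$ consisting of admissible maps. Let $J$ be the Jacobian of $\Ev$ in real coordinates. We show that $\mu\cdot\sign J$ is constant on $\mathcal U\cap\{J\ne0\}$. The contribution is then, up to sign, the local degree of $\Ev|_{\mathcal U}$ at the isolated point $\xi$ of its fiber, and the lemma follows.

For $f\in\mathcal U$ put $M_f=\omega_C\otimes f^*K^{-1}$. A nonzero real section of $A_f$ would vanish on each of $O_1,\dots,O_g$, while $\deg A_f=g-1$. So $H^0(A_f)=0$. By duality, the restriction $H^0(M_f)\to\bigoplus_i M_f|_{p_i}$ is an isomorphism.

Exterior multiplication by $df$ gives a map $N_f\to M_f$, which is an isomorphism at $\bp$. Motions of the marked points give the directions tangent to the curve. Hence, up to a non-vanishing factor,
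\[
J=\det\big(H^0(N_f)\to H^0(M_f)\big).
\]
In particular, $J\ne0$ exactly at the immersions.

Join two immersions in $\mathcal U$ by a segment $f_s$, and consider a zero of $J$ on it, say $s=0$. Complexify the segment to a family $\pi:\mathcal C\to\Delta$ over a small disc. The zero scheme $\mathcal Z\subset\mathcal C$ of the fiberwise differential is finite. So the Koszul complex
\[
0\to T_{\mathcal C/\Delta}\to f^*T_Y\to\mathcal M\to\mathcal M|_{\mathcal Z}\to0
\]
is exact, where $\mathcal M$ restricts to $M_{f_s}$ on the fibers. The sheaf $\mathcal N=f^*T_Y/T_{\mathcal C/\Delta}$ is flat over $\Delta$, and $H^1(N_{f_s})=0$. We obtain
\[
0\to\pi_*\mathcal N\to\pi_*\mathcal M\to\pi_*(\mathcal M|_{\mathcal Z})\to0,
\]
where the first two terms are vector bundles with fibers $H^0(N_{f_s})$ and $H^0(M_{f_s})$. Thus the order of $J$ at $s=0$ is the length of $\mathcal Z$.

Modulo $2$, this length is the sum of the multiplicities of the real zeros. It is therefore the parity of the number of cusps in a generic small perturbation of the homotopy $f_s|_{\R C}$. Each such cusp creates or removes one double point of one oval. So $J$ changes sign at $s=0$ exactly when $\sum\iota(O_i)$ changes. Since $\nu\bmod 2$ is constant, so is $\mu\cdot\sign J$.
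\end{proof}

\subsection{Reducible curves}

\begin{lemma}\label{lb}
The contribution of an element $\xi$ of type (b) is constant.
\end{lemma}

\begin{proof}
There is a real marked point, so both components are real. By Lemma \ref{reg}, exactly one map close to $\xi$ passes through $\bw$, and it is real. Either real smoothing of the node replaces the two ovals through it by their connected sum. The two smoothings have the same number of ovals, with the same classes in $H_1(\R Y;\Z/2)$. Hence both are admissible. They also have the same parities $\iota(O_i)$ and $\nu$, and so the same sign.
\end{proof}

\subsection{Merging of two ovals}

\begin{lemma}\label{lc}
The sum of the contributions of all elements of type (c) with a given marked normalization $(f:\widetilde C\to Y,\bp)$ is constant.
\end{lemma}

\begin{proof}
\emph{Step 1: the limit curves.}
The real part of an admissible curve divides it into two planar halves. So the vanishing cycle, which is invariant under conjugation, is either an oval or the double of an arc in one half. The oval $O_0$ cannot vanish because it carries a marked point. The other ovals cannot vanish because they are not contractible in $\R Y$. An arc with both ends on the same oval would give a separating cycle. Hence the arc joins two different ovals, and both are mapped to $P$.

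Thus $\widetilde C$ has genus $g-1$. Its ovals are $O_0$, a collection of $g-2$ one-sided ovals, and an oval $O$ mapped to a contractible loop in $P$.

Call a pair of distinct points $a,b\in O$ \emph{odd} if $f(a)=f(b)$ and the two loops into which they cut $f|_O$ are one-sided. Let $\xi_{ab}$ be the stable map obtained by gluing $a$ to $b$. Every element in question is of this form. Exactly one of the two real smoothings of $\xi_{ab}$ is admissible, namely the one that respects an orientation of $O$ and splits it into two ovals $O',O''$.

These two loops have odd intersection number, so $\iota(O')+\iota(O'')=\iota(O)$. By Section \ref{prep}, all these smoothings, for all odd pairs, have the same sign $\mu$.

\smallskip
\emph{Step 2: an orientation along $O$.}
On $\widetilde C$, the degree $g-1$ of $A_f$ equals the genus. So $A_f$ has a nonzero real section $\omega$. It is a $2$-form on $Y$ defined along $f$, with at most simple poles at $\bp$.

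It vanishes somewhere on each of the $g-2$ one-sided ovals, and so has at most one further zero. Its number of zeros on $O$ is even, hence it has none there. Therefore $\omega$ orients $P$ along $f|_O$. For an odd pair, $\omega(a)$ and $\omega(b)$ define opposite orientations at $f(a)$.

This holds for every nonzero real section. So none descends to the glued curve, and $\Ev$ is a local isomorphism at $\xi_{ab}$ by Lemma \ref{reg}. It takes the locus of maps with singular source onto the germ $\mathcal H$ of configurations swept out by the deformations of $(f:\widetilde C\to Y,\bp)$. This germ does not depend on the odd pair.

\smallskip
\emph{Step 3: the side of the wall.}
Define a real covector at $\bw^0$ by
\[
\lambda(\dot w_1,\dots,\dot w_n)=-\sum_i\operatorname{Res}_{p_i}\omega(df,\dot w_i).
\]
It does not depend on the odd pair. It is nonzero, because $\deg f^*K<0$ forces $\omega$ to have a pole.

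Orient $O$ and fix an odd pair. Choose real coordinates $x,y$ at $f(a)$ so that the oriented branches through $a$ and $b$ are the positively oriented $x$-axis and $y$-axis, respectively. Write
\[
\omega(a)=\omega_a\,dx\wedge dy,\qquad\omega(b)=\omega_b\,dx\wedge dy,\qquad\omega_a\omega_b<0 .
\]
Near the node, the deformed curves have the form $xy=\eps$, in coordinates depending on the parameters. The smoothing that respects the orientation joins the negative $x$-axis to the positive $y$-axis. So the admissible curves are those with $\eps<0$.

A tangent vector to the moduli space at $\xi_{ab}$ gives a normal field $\sigma$ on $\widetilde C$. Its value at $p_i$ is the normal part of $\dot w_i$. It is regular except at $a$ and $b$, where its principal parts are $\dot\eps\,x^{-1}\partial_y$ and $\dot\eps\,y^{-1}\partial_x$. The meromorphic $1$-form $\omega(df,\sigma)$ thus has residues $\omega_a\dot\eps$ at $a$ and $-\omega_b\dot\eps$ at $b$. The residue theorem gives
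\begin{equation}\label{res}
\lambda(\dot\bw)=(\omega_a-\omega_b)\,\dot\eps .
\end{equation}
Hence $\mathcal H$ is a smooth hypersurface, cooriented by $\lambda$. Put
\[
\theta(a,b)=\sign\omega(a)\big(f'(a),f'(b)\big)=\sign\omega_a ,
\]
and note that $\theta(b,a)=\sign(-\omega_b)=\theta(a,b)$. By (\ref{res}), the element $\xi_{ab}$ gives one admissible curve when $\bw$ is on the side of $\mathcal H$ with sign $-\theta(a,b)$, and none on the other side.

\smallskip
\emph{Step 4: cancellation.}
Let $\widetilde P$ be the orientation cover of $P$, with its canonical orientation and deck transformation $\tau$. The orientation $\omega$ lifts $f|_O$ to a loop $\gamma$ in $\widetilde P$. We have $\gamma(a)=\tau\gamma(b)$ exactly when $\{a,b\}$ is odd, and the sign of this intersection is $\theta(a,b)$. Therefore
\begin{equation}\label{cancel}
2\sum_{\{a,b\}\ \text{odd}}\theta(a,b)=\gamma\cdot\tau\gamma .
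\end{equation}
Since $\widetilde P=S^2$, the right-hand side is zero. So the number of admissible curves is the same on the two sides of $\mathcal H$. By Step 1, they all have the same sign.
\end{proof}

\subsection{Final arguments}\label{final}

Lemmas \ref{la}--\ref{lc} prove independence of $\bw$ whenever Lemma \ref{walls}(2) applies.

Now let $Y$ be arbitrary and $\bw$ generic. By Lemmas \ref{walls}(1) and \ref{reg} and by properness, the count is unchanged under a small real deformation of $(Y,\bw)$. A real del Pezzo surface of degree $1$ has arbitrarily small real deformations without cuspidal anticanonical curves. Deforming two generic configurations along with the surface, we obtain independence of $\bw$ in the remaining case. The same local constancy gives invariance in families. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{s4}

\subsection{The degeneration}

In the smoothing $q=s$, substitute $s=\pm t^2$ and blow up the singular point of the total space. We get a real family $\mathcal X$ with smooth total space and central fiber $\Sigma\cup_EQ$. Here $Q=\{q=\pm t^2\}\subset\PP^3$ is a smooth quadric, and $E$ is its section by the plane $t=0$.

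Let $\ell_1,\ell_2$ be the classes of the rulings. Over $\mathbb C$, contracting the lines of class $\ell_2$ gives a smooth family with central fiber $\Sigma$. We use it to identify Picard groups. A deformation of a cycle $C'+b_1\ell_1+b_2\ell_2$ then has class $C'+b_1E$.

For Theorem \ref{t3}, we also blow up $\mathcal X$ along a section through a point $o\in Q\setminus E$. We let $\widehat Q$ stand for $Q$ or for its blow-up, according to the case.

Let $DE=0$, $c=-DK_\Sigma\ge3$ and $h\ge0$. Choose generic sections $\bw(t)$, where $\bw(0)$ is a generic configuration of $c+h-1$ points of $\Sigma$. Consider a one-parameter family of stable maps through $\bw(t)$ whose class, after blowing down $L$ if it is present, lies in $D+\Z E$. Let $f:C\to\mathcal X_0$ be its limit. Call a component of $C$ \emph{main} if its image is a curve not contained in $\widehat Q$.

\begin{lemma}\label{limit}
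Suppose that the geometric genera of the main components add up to at most $h$.
\begin{enumerate}
\item[(1)] There is exactly one main component $C'$. It maps birationally onto a curve of genus $h$ in $|D-kE|$, for some $k\ge0$. Its normalization is immersed, satisfies $H^0(f^*K_\Sigma(\bp))=0$, and crosses $E$ transversally at $2k$ distinct points. None of these points lies on a line of $Q$ through $o$.
\item[(2)] For each connected component $T$ of $f^{-1}(\widehat Q)$, the degree of the image cycle of $T$ in $Q\subset\PP^3$ is the number of points of $T\cap C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The images of the main components contain $\bw(0)$ and have total anticanonical degree $c$. So their defect (\ref{defect}), computed with $h$ in place of $g$, is zero. Now (1) follows from Lemma \ref{dim}, as in Lemma \ref{walls}(1).

For (2), replace the family of sources by a semistable one with smooth total space. The pull-back of $\widehat Q$ is a divisor $\sum a_vC_v$ supported on the central fiber. Its degree on $C_v$ is the sum of $a_u-a_v$ over the nodes joining $C_v$ to other components $C_u$.

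Add these degrees over $T$. The terms from nodes inside $T$ cancel. Each point of $T\cap C'$ gives $-1$, by transversality. Since the normal bundle of $\widehat Q$ is $\mathcal O(-E)$, the claim follows.
\end{proof}

\begin{lemma}\label{smooth}
Let $C'\to\Sigma$ be a map with smooth source as in Lemma \ref{limit}(1), passing through $\bw(0)$. At each of its points on $E$, attach one curve of the following kinds: a line of $Q$, or the strict transform of a smooth conic through $o$ joining this point to another such point. The resulting map has a unique deformation through $\bw(t)$, and the deformed source is smooth.
\end{lemma}

\begin{proof}
Near each node, the image is given by $xy=z=0$ in the family $xy=t$. So it is a Cartier divisor in $\mathcal X_0$, and any deformation over $t\neq0$ smooths the node.

The bundle $A_f$ has degree $p_a(C)-1$, and its degree on each attached curve is $-1$. A section therefore vanishes on all attached curves. Its restriction to $C'$ is then a section of $f^*(K_\Sigma+E)(\bp)$ vanishing over $E$, and so is zero. Apply Lemma \ref{reg}.
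\end{proof}

Suppose that no section is blown up and that the curves of the family have genus $h$. In Lemma \ref{limit}, the component $C'$ then accounts for the whole genus. So it is smooth, each $T$ is attached once, and by stability each $T$ is a line. Thus the curves through $\bw(t)$ correspond bijectively to the curves $C'$ equipped with a choice of a line at each point on $E$. Real curves correspond to real choices. This is the Abramovich--Bertram--Vakil description \cite{Va}.

\subsection{Proof of Theorem \ref{t2}}

Take $h=g$ and real sections $\bw(t)$. Here $\R Q$ is a sphere, cut by $\R E$ into two discs. One disc is joined to $F^+$ and the other to $F^-$.

The quadric $Q$ has no real lines. So, for a real limit, $C'\cap E$ consists of $k$ pairs of conjugate points. Each pair can be completed by a pair of conjugate lines in two ways. All $2^k$ choices give curves of class $D$, with ovals close to those of $C'$.

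Two conjugate lines belong to different rulings and meet at a point of $\R Q\setminus\R E$, which gives a solitary node. The involution $t\mapsto-t$ of $Q$ fixes $E$ and exchanges the two choices as well as the two discs. So changing one choice moves one solitary node between $F$ and $P$, and reverses $\mu$. The terms with $k>0$ therefore cancel. The terms with $k=0$ add up to $RW_{g,m}(\Sigma,E,F^+,D,\bw(0))$. \qed

\subsection{Proof of Theorem \ref{t3}}

Put $c=-DK_\Sigma$. Both sides of (\ref{formula}) involve $c-1$ points. Fix a generic $\bw(0)\in\mathcal P_{c-1,m}(\Sigma,F)$. Let $R_k$ be the number of real rational curves in $|D-kE|$ on $\Sigma$ through $\bw(0)$, counted with the sign (\ref{mu}) for $g=0$. Each of these curves meets $E$ in $k$ pairs of conjugate points.

\smallskip
\emph{Step 1: the surface $X$.}
For $s=-t^2$ we have $\R Q=\emptyset$, and conjugation preserves each ruling. Choosing the first ruling for $i$ of the $k$ pairs gives a curve of class $D-(k-2i)E$, with the same sign as $C'$. Hence
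\begin{equation}\label{X}
\sum_{j\in\Z}W_{0,m}(X,F,D-jE)\,y^j=\sum_{k\ge0}R_k\,(y+y^{-1})^k .
\end{equation}

\emph{Step 2: limits of admissible curves on $Y$.}
For $s=t^2$, the quadric $Q$ is an ellipsoid. Blow up the section through $o\in\R Q$. Let $f:C\to\mathcal X_0$ be a limit of admissible maps $f_t:C_t\to Y$ of class $D-gL$. Let $\rho:C_t\to C$ be an equivariant map contracting the vanishing cycles.

The ovals $O_1,\dots,O_g$ are mapped near $\R\widehat Q$, which is disjoint from $\Sigma$. Their complement in $C_t$ is planar, since it consists of two planar halves glued along $O_0$. So the main components are rational, and Lemma \ref{limit} applies with $h=0$. Planarity and stability also show that $C'$ is smooth and that no component is contracted to a point outside $\widehat Q$. For the same reasons, if $\rho^{-1}(T)$ contains no oval, then $T$ is attached once and is a line.

Suppose that $\rho^{-1}(T)$ contains $r\ge1$ ovals. Then $T$ is real. The parts of $\rho^{-1}(T)$ and $\rho^{-1}(C')$ lying in one closed half of $C_t$ are connected, being the quotients of these surfaces by conjugation. The half is planar, so these parts share only one boundary circle. Thus $T$ is attached at exactly one pair of conjugate points.

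By Lemma \ref{limit}(2), the image of $T$ in $Q$ is a real cycle of degree $2$, that is, a plane section. A one-sided oval in $P$ meets $\R L$, so this section passes through $o$. It is smooth: otherwise it would be the pair of lines through its only real point $o$, contrary to Lemma \ref{limit}(1).

Write $f_*T=\Gamma+bL$, where $\Gamma$ is the strict transform of this conic and $b\ge0$. Positivity of the intersections of $f_t$ with $L$ gives
\[
1-b=f_*T\cdot L\ge r .
\]
Hence $b=0$ and $r=1$. There are therefore exactly $g$ such subcurves $T$. The $g$ cycles they create account for the whole genus, so by stability each $T$ maps isomorphically onto its conic.

\smallskip
\emph{Step 3: the count.}
A limit is thus determined by the curve $C'$, a choice of $g$ of its $k$ conjugate pairs, and a choice of conjugate lines for each remaining pair. Each chosen pair is joined by the unique conic through that pair and $o$.

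Conversely, by Lemma \ref{smooth} each such choice deforms to exactly one curve, which is real and has class $D-gL$. Its ovals are close to $\R C'$ and to the $g$ real conics. The latter are embedded and cross $\R L$ once, so they are one-sided. The deformed curve is therefore admissible and has the same sign as $C'$. Hence
\[
W_{g,m}(Y,F,D-gL)=\sum_k\binom kg2^{k-g}R_k .
\]
This is the coefficient of $x^g$ in $\sum_kR_k(2+x)^k$. Substitute $y+y^{-1}=2+x$ in (\ref{X}), which is symmetric under $y\mapsto y^{-1}$, and use the Chebyshev expansion
\[
y^j+y^{-j}=\sum_{i=0}^j\frac{2j}{j+i}\binom{j+i}{2i}x^i,\qquad j\ge1 .
\]
This gives (\ref{formula}). \qed

\section{Proof of Theorem \ref{t4} and Corollary \ref{c1}}\label{s5}

\subsection{An upper bound for complex curves}

\begin{lemma}\label{upper}
Fix a del Pezzo surface $Y$ of degree at most $7$. Let $N$ be the sum of $N_g(Y,D)$ over all classes with $-DK=c$, where $1\le g\le c$. Then, as $c\to\infty$,
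\[
\log N\le(c+3g)\log c+O(c\log\log c).
\]
\end{lemma}

\begin{proof}
First consider the number $N_{d,g}$ of irreducible plane curves of degree $d$ and genus $g$ through $n_0=3d+g-1$ points. By \cite{BM}, it is a sum over marked floor diagrams. Such a diagram assigns the positions $1,\dots,n_0$ to $d$ floors, $d$ unbounded edges, and $b=d+g-1$ bounded edges. Each unbounded edge is attached to a floor. A bounded edge $\alpha$ has a weight $u_\alpha$ and joins two floors, one on each side of its position. The total weight over any gap between consecutive positions is at most $d$. The weights are determined by those of the $g$ edges outside a spanning tree, and the diagram counts with multiplicity $\prod u_\alpha^2$.

Let $l_\alpha$ be the distance between the floors joined by $\alpha$. Then $\sum u_\alpha l_\alpha\le dn_0\le4db$. By the arithmetic-geometric mean inequality,
\[
\prod u_\alpha^2\le(4d)^{2b}\prod l_\alpha^{-2}.
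\]
For an edge in a given position, the sum of $l_\alpha^{-2}$ over all choices of its floors is at most $\log n_0$. Hence
\[
N_{d,g}\le3^{n_0}\,d^{\,d+g}\,(16d^2\log n_0)^b .
\]

Now present $Y$ as a blow-up of the plane, and let $D$ have degree $d$ and multiplicities $d_i$. If $N_g(Y,D)\ne0$, then $d_i\ge0$, $\sum d_i=3d-c$, and $c/3\le d=O(c)$. In particular, the number of relevant classes is polynomial in $c$.

By Lemma \ref{dim}, the counted curves are transversal to the exceptional curves. Labeling the intersection points gives $N_g(Y,D)\prod d_i!$ isolated points in one fiber of the evaluation map for plane curves. Each of them contributes at least $1$ to its degree $N_{d,g}$. Since $\log\prod d_i!\ge(3d-c)\log c-O(c)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

The real part of $Z$ is disconnected, so $2\le K_X^2\le4$. If $\R Z$ has at least three components, they are all spheres \cite[Section 17.3]{DIK}. Hence all components of $\R X$ other than $F$ are spheres. In this situation, \cite[Theorems 2.2 and 2.3]{IKS2} give the following facts for real nef and big classes $D'$ on $X$.
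\begin{enumerate}
\item[(i)] $W_{0,0}(X,F,D')\ge0$.
\item[(ii)] If $D'$ is orthogonal to a pair of conjugate $(-1)$-curves, then $W_{0,0}(X,F,D')>0$ and
\[
\log W_{0,0}(X,F,kD')=-D'K_X\,k\log k+O(k).
\]
\end{enumerate}
An irreducible curve of anticanonical degree at least $3$ has positive square. So classes that are not nef and big contribute nothing to (\ref{formula}), and for $m=0$ all its terms are non-negative.

Every real class has even intersection with $E$, because $\R E=\emptyset$ and $\R\Sigma\ne\emptyset$. Let $E'$ be a $(-1)$-curve with $E'E=1$ and $DE'=e$. It is then not real. The class $E'+\overline{E'}+E$ is nonzero, has non-negative square, and has intersection $2e$ with $D$. Since $D^2>0$, the Hodge index theorem gives $e>0$.

Put $D'=D-eE$. The effective cone of $X$ is generated by $(-1)$-curves, and each of them has intersection $-1$, $0$ or $1$ with $E$. So $D'$ is nef. It is orthogonal to $E'$ and $\overline{E'}$.

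We claim that $D'$ is big. Otherwise it is a multiple of a real conic class $\Phi$, with $\Phi^2=0$ and $-\Phi K_X=2$. The number $\Phi E$ is positive and even. The Cauchy--Schwarz inequality in $K_X^\perp$ gives $(\Phi E)^2\le8/K_X^2$. So $K_X^2=2$ and equality holds. This means that $\Phi+E=-K_X$ and $D=-eK_X$, which was excluded.

The terms of (\ref{formula}) with $j>e$ vanish, since $D-jE$ is not nef. The term with $j=e$ occurs exactly when $g\le e$, and it is positive by (ii). This proves (1).

For $g\le ke$ and $k$ large, the term $j=ke$ gives
\begin{equation}\label{lower}
W_{g,0}(Y,F,kD-gL)\ \ge\ \binom{ke+g}{2g}\,W_{0,0}(X,F,kD').
\end{equation}
By (ii), the logarithm of the right-hand side is at least $ck\log k-O(k)$. The left-hand side is at most $N_g(Y,kD-gL)$, and Lemma \ref{upper} completes the proof of (2). \qed

\subsection{Proof of Corollary \ref{c1}}

Let $\Sigma$ be an ellipsoid blown up at two pairs of conjugate points of a real plane section with no real points. Let $E$ be the strict transform of that section, $H$ the class of a plane section, and $E_1,\overline E_1$ one pair of exceptional curves. Then $Z$ has degree $4$ and $\R Z=S^2\sqcup S^2$. So $Y$ is a cubic surface with $\R Y=S^2\sqcup\R P^2$. All such cubics are deformation equivalent \cite[Section 17.3]{DIK}, and by Theorem \ref{t1} it suffices to compute the invariants of this one.

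Put $k=\lfloor(n+1)/4\rfloor\ge g$. Take $D=-kK_\Sigma$ if $n=4k-1$, and $D=-kK_\Sigma+H-E_1-\overline E_1$ if $n=4k+1$. In both cases $D$ is nef and big, $DE=0$, $-DK_\Sigma=n+1\ge g+3$, and $e\ge k$. Theorem \ref{t4}(1) gives the required curve, of degree $n+1-g$.

For $n=4k-1$ we have $D-kE=kH$. So the term $j=k$ of (\ref{formula}) is at least $\binom{k+g}{2g}w_k$. By (ii), $\log w_k=4k\log k+O(k)$. Lemma \ref{upper} gives the matching upper bound. \qed

\section{Concluding remarks}\label{s6}

\subsection{Examples}

On the cubic surface, (\ref{formula}) with $D=-gK_\Sigma$ has a single nonzero term and gives
\[
W_{g,0}(Y,S^2,-gK_Y)=w_g .
\]

Next let $\Sigma$ be the plane blown up at three pairs of conjugate points of a conic without real points. Then $Y$ has degree $2$ and $\R Y=\R P^2\sqcup\R P^2$. Let $v_{d,m}$ be the Welschinger invariant of the plane in degree $d$, with $m$ conjugate pairs among the points. For $g\ge2$, formula (\ref{formula}) gives
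\begin{align*}
W_{g,0}(Y,F,-gK_Y)&=v_{g,0},\\
W_{g,0}(Y,F,-(g+1)K_Y+L)&=v_{g+3,3}+(2g+2)\,v_{g+1,0}.
\end{align*}
With the values in \cite{ABL}, the first invariant is $1,8,240$ for $g=2,3,4$. The second is $1872+6\cdot8=1920$ for $g=2$.

Finally, consider the nodal surface of \cite[Example 1.1]{IKS3}: the plane blown up at three pairs of conjugate points of a conic with real points. Take the interior of the conic as $F^+$. The dividing surgery gives a cubic with two components, whose three real lines come from the lines through the three pairs. Theorem \ref{t2} and (\ref{lower}) now yield a statement about plane curves. Let $k\ge g$. Through any $4k-1$ generic real points inside the conic, there pass at least $\binom{k+g}{2g}w_k$ real curves of genus $g$ and degree $4k-g$, with multiplicity $2k-g$ at the points of one pair and multiplicity $k$ at the other four points.

\subsection{Limits of the method}\label{limits}

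Theorem \ref{t1} applies to all real classes of anticanonical degree at least $3$. Theorem \ref{t3} computes only those whose intersection with $L$ equals $g$, the least value allowed for an admissible curve. We have not determined the sign of the other invariants.

The cancellation in Lemma \ref{lc} uses that the orientation cover of $P$ is a sphere. A real point constraint in $P$ amounts to a blow-up, which turns $P$ into a Klein bottle. The right-hand side of (\ref{cancel}) then has no topological reason to vanish. For this reason, our argument gives no lower bound for curves of positive genus through arbitrary real points of $\PP^2$ itself.

\end{document}
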